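\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\At}{\widetilde{\mathcal A}}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Short proofs for the extension of H\"older maps]
{Short proofs for the isometric extension of H\"older maps
into $c_0$ and $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lancien and
Randrianantoanina on extending H\"older maps with values in $c_0$ or
$C(K)$ without increasing the constant. On finite dimensional spaces,
one explicit formula produces all the extensions. In infinite
dimensions, the obstruction is the Elton--Odell separation theorem. We
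prove it as well, by a maximality argument which uses neither Ramsey
theory nor basic sequences.
\end{abstract}

\maketitle

\section{Introduction - Notation}

Let $(X,d)$ be a metric space, $Y$ a Banach space, $L>0$ and
$0<\alpha\le1$. A map $f$ from a subset $M$ of $X$ to $Y$ is called
$(L,\alpha)$-H\"older when
$$\|f(x)-f(y)\|\le L\,d(x,y)^\alpha\qquad(x,y\in M),$$
and a contraction when this holds with $L=\alpha=1$. As in
\cite{N,LR}, we write $\alpha\in\A(X,Y)$ if every such map, whatever
$M$ and $L$, has an $(L,\alpha)$-H\"older extension to $X$. We write
$\alpha\in\At(X,Y)$ if it has a $(CL,\alpha)$-H\"older extension for
each $C>1$. These are the isometric and almost isometric extension
problems. Since $d^\alpha$ is a metric and $f$ can be divided by $L$,
both are problems about contractions. All vector spaces are real, and
all spaces of functions or sequences carry the supremum norm. The
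space of convergent sequences is denoted by $c$.

The subject begins with the theorems of Kirszbraun \cite{Ki} for
Euclidean spaces and of McShane \cite{Mc} for real valued maps. For
the targets $c_0$ and $C(K)$, Lancien and Randrianantoanina \cite{LR}
proved the following theorem.

\begin{enumerate}
\item[(A)] For a normed space $X$ and $\alpha\in(0,1]$, one has
$\alpha\in\A(X,c_0)$ if and only if $\dim X<\infty$. If
$\dim X=\infty$, then even $\At(X,Y)$ is empty, for every separable
Banach space $Y$ containing an isomorphic copy of $c_0$.
\item[(B)] If $\dim X<\infty$ and $K$ is compact, then
$\At(X,C(K))=(0,1]$, and $\A(X,C(K))$ is $(0,1)$ or $(0,1]$. It is
$(0,1]$ when the unit ball of $X$ is a polytope, whereas
$\A(\ell_2^2\oplus_1\ell_2^2,c)=(0,1)$.
\item[(C)] For every metric space $X$ and every compact metric space
$K$, the set $\A(X,C(K))$ equals $\A(X,c)$ if $K$ is infinite, and
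$(0,1]$ if $K$ is finite.
\end{enumerate}

The closest subsequent work is that of Kalton \cite{Ka}. He
characterized these extension properties by conditions on sequences in
$X$, treated smooth and two dimensional norms, and found a three
dimensional counterexample. We describe \cite{Ka} from memory, and
claim no priority over it for the individual estimates of sections 3
and 4.

Our purpose is to prove (A), (B) and (C) in full, as simply as we can.
The only tools are the Hahn--Banach theorem, compactness and Zorn's
lemma. No result of \cite{LR} or \cite{Ka} is assumed.

Section 2 contains (A). In \cite{LR}, the infinite dimensional half is
deduced from the theorem of Elton and Odell \cite{EO}, and this
ingredient cannot be avoided (Remark \ref{necessary}). Its original
proof uses infinite Ramsey theory. The later proof of Freeman, Odell,
Sar\i\ and Zheng \cite{FOSZ} also uses Rosenthal's $\ell_1$ theorem,
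Elton's near unconditionality theorem and a transfinite induction. We
obtain the separated sequence directly, from a maximal element in a
compact set of convex functions. We have not found this argument in
the literature.

Section 3 contains (B). Here, and in the finite dimensional half of
(A), we need no extension criterion and we do not add points one at a
time. Formula \eqref{E} defines the extension on the whole of $X$, and
it only remains to see that its values belong to the target. For
polytopes, one application of Dickson's lemma replaces the induction
on the dimension in \cite{LR}. The counterexample is reduced to an
exact identity on a parabola.

Section 4 contains (C). There we follow the argument of \cite{LR}, in
a shorter form.

\section{Maps into $c_0$}

Let $T$ be a set, $M$ a nonempty subset of a metric space $(X,d)$, and
$f:M\to\ell_\infty(T)$ a contraction. We identify real numbers with
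constant functions, take all suprema and infima pointwise on $T$, and
write $u^+=\max(u,0)$. By the triangle inequality, McShane's formulas
$$\underline f(x)=\sup_{y\in M}\big(f(y)-d(x,y)\big),\qquad
\overline f(x)=\inf_{y\in M}\big(f(y)+d(x,y)\big)$$
define contractions from $X$ to $\ell_\infty(T)$ which extend $f$ and
satisfy $\underline f\le\overline f$. For $w\in\ell_\infty(T)$ and
$x\in X$,
\begin{equation}\label{interval}
\|w-f(y)\|\le d(x,y)\ \text{ for all }y\in M
\quad\Longleftrightarrow\quad
\underline f(x)\le w\le\overline f(x).
\end{equation}
We shall use the element of this order interval which is closest to
$0$ in each coordinate. Put
$$Pf(x)=\underline f(x)^+=\sup_{y\in M}\big(f(y)-d(x,y)\big)^+,$$
so that $P(-f)=(-\overline f)^+$, and let
\begin{equation}\label{E}
Ef=\max\big(\underline f,\min(0,\overline f)\big)=Pf-P(-f).
\end{equation}
The two expressions agree because $\underline f\le\overline f$. The
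first shows that $Ef$ is a contraction extending $f$. The second shows
that $Ef$ takes its values in a subspace $Y$ of $\ell_\infty(T)$ as
soon as $Pf$ and $P(-f)$ do.

We first deal with infinite dimensional domains.

\begin{theorem}\label{infdim}
If $X$ is an infinite dimensional normed space and $Y$ is a separable
Banach space into which $c_0$ embeds isomorphically, then
$\At(X,Y)=\emptyset$.
\end{theorem}

The main step is the following form of the Elton--Odell theorem. The
functions in its proof are types in the sense of Krivine and Maurey
\cite{KM}. Passing to differences is an idea already present in
\cite{EO,FOSZ}, and the final construction in Case 2 resembles one of
H\'ajek, Kania and Russo \cite[Theorem A]{HKR}. What shortens the
proof is the choice of a maximal type.

\begin{lem}\label{separated}
In every infinite dimensional normed space $X$ there is a sequence
$(x_n)$ with $\sup_n\|x_n\|<1$ and $\|x_n-x_m\|\ge1$ for $n\ne m$.
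\end{lem}

\begin{proof}
For each closed subspace $H$ of finite codimension in $X$, let $\T_H$
be the pointwise closure of the set of functions
$$x\mapsto\|x-y\|,\qquad y\in H,\ \|y\|=1.$$
The sets $\T_H$ are compact by Tychonoff's theorem, and they have the
finite intersection property. So $\T=\bigcap_H\T_H$ is compact and
nonempty. Its members are convex, $1$-Lipschitz and equal to $1$ at
the origin. As $\T$ is closed, it contains the pointwise supremum of
each of its nonempty chains. By Zorn's lemma, it has an element $\tau$
which is maximal for the pointwise order.

Choose a net $(y_i)$ of unit vectors, lying eventually in each $H$,
such that $\|x-y_i\|\to\tau(x)$ for all $x$. After passing to a
subnet, we may also assume that
$$\sigma(x)=\lim_i\tau(x+y_i)$$
exists for all $x$. Then $\sigma\ge\tau$. Indeed, given $x$, the
Hahn--Banach theorem provides $\varphi\in X^*$ with
$\tau(x+y)\ge\tau(x)+\varphi(y)$ for all $y$, and $\varphi(y_i)=0$
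eventually. In particular, $\sigma(0)\ge1$.

\smallskip\noindent
\emph{Case 1: $\sigma(0)>1$.} Fix $\theta\in(1,\sigma(0))$. Since
$\tau(y_i)\to\sigma(0)$ and $\|z-y_i\|\to\tau(z)$ for every $z$, we
can choose $z_1,z_2,\dots$ successively among the $y_i$ so that
$$\tau(z_n)>\theta\quad\text{and}\quad\|z_k-z_n\|>\theta\quad(k<n).$$
Take $x_n=z_n/\theta$.

\smallskip\noindent
\emph{Case 2: $\sigma(0)=1$.} We have
$$\sigma(x)=\lim_i\lim_j\|x-(y_j-y_i)\|,\qquad
\lim_i\lim_j\|y_j-y_i\|=1,$$
and $y_j-y_i$ belongs to any given $H$ for large $i$ and $j$. Hence,
on any finite subset of $X$, we can approximate $\sigma$ by the
distance to a normalized difference $(y_j-y_i)/\|y_j-y_i\|\in H$. Thus
$\sigma\in\T$, and maximality forces $\sigma=\tau$. In other words,
\begin{equation}\label{fixed}
\lim_i\tau(a+y_i)=\tau(a)=\lim_i\|a-y_i\|\qquad(a\in X).
\end{equation}
Start from $a_0=0$, for which $\tau(a_0)<3/2$. By \eqref{fixed}, we
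can choose $z_1,z_2,\dots$ successively among the $y_i$, together with
norm one functionals $\varphi_n$ satisfying $\varphi_n(z_n)=1$, so
that the sums $a_n=a_{n-1}+z_n$ satisfy
$$\tau(a_n)<\tfrac32,\qquad\|a_{n-1}-z_n\|<\tfrac32,\qquad
\varphi_k(z_n)=0\quad(k<n).$$
Take $x_n=(a_{n-1}-z_n)/2$. Then $\|x_n\|<3/4$. For $m>n$, the vector
$x_m-x_n$ is $z_n$ plus a linear combination of $z_{n+1},\dots,z_m$.
Therefore $\|x_m-x_n\|\ge\varphi_n(x_m-x_n)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infdim}]
Fix $\alpha\in(0,1]$. Let $(x_n)$ be given by Lemma \ref{separated},
put $r=\sup_n\|x_n\|$, and choose $C>1$ with $Cr^\alpha<1/C$.

We use James's blocking argument \cite{J}. Let $S:c_0\to Y$ be an
isomorphic embedding, and let $\lambda_N$ be the norm of its
restriction to the vectors supported in $[N,\infty)$. These numbers
decrease to some $\lambda>0$. Fix $N$ with $\lambda_N/C<\lambda$.
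There are then vectors $u_n$ in the unit ball of $c_0$, with
successive finite supports in $[N,\infty)$, such that
$\|Su_n\|>\lambda_N/C$. The vectors $v_n=Su_n/\lambda_N$ satisfy
$$\|v_n\|>1/C,\qquad\|v_n\pm v_m\|\le1\quad(n\ne m).$$

Let $(w_n)$ be dense in $Y$. Changing the sign of $v_n$ if necessary,
we may assume that $\|w_n-v_n\|\ge\|v_n\|$. The map $x_n\mapsto v_n$
is $(1,\alpha)$-H\"older. If it had a $(C,\alpha)$-H\"older extension,
with value $w$ at $0$, then for every $n$ we would have
$$\|w_n-w\|\ge\|w_n-v_n\|-\|v_n-w\|\ge1/C-Cr^\alpha>0.$$
This contradicts the density of $(w_n)$.
\end{proof}

For finite dimensional domains, we combine \eqref{E} with the covering
by cones used in \cite{LR}.

\begin{theorem}\label{c0}
If $X$ is a finite dimensional normed space, then $\A(X,c_0)=(0,1]$.
\end{theorem}

\begin{proof}
Let $d(x,y)=\|x-y\|^\alpha$, and let $f:M\to c_0$ be a contraction for
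$d$. We may assume that $M$ is closed. By \eqref{E}, it is enough to
prove that $Pf(x)\in c_0$ for $x\notin M$, since the same will apply
to $-f$. By translation, take $x=0$.

Cover the unit sphere by finitely many closed subsets of diameter at
most $1$. They generate closed cones which cover $X$. In each cone
that meets $M$, choose a point of $M$ of least norm, and call $F$ the
finite set so obtained. Given $y\in M$, let $z\in F$ be the point
chosen in a cone containing $y$, and put $y'=(\|z\|/\|y\|)y$. Then
$$\|y-z\|\le\|y-y'\|+\|y'-z\|\le(\|y\|-\|z\|)+\|z\|=\|y\|.$$
Hence $f(y)-d(0,y)\le f(y)-d(z,y)\le f(z)$. It follows that
$$0\le Pf(0)\le\max_{z\in F}|f(z)|,$$
and the right hand side belongs to $c_0$.
\end{proof}

\begin{rem}\label{necessary}
Any proof of (A) also proves Lemma \ref{separated}; compare
\cite{Ka,S}. Indeed, suppose that $\alpha<1$ and
$\alpha\notin\A(X,c_0)$. By \eqref{E} and a translation, there is a
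$(1,\alpha)$-H\"older map $f:M\to c_0$ with $Pf(0)\notin c_0$. So
$f(y_k)(n_k)>\|y_k\|^\alpha+2\eps$ for some $\eps>0$, $y_k\in M$ and
$n_k\to\infty$. Along a subsequence, $f(y_j)(n_k)<\eps$ for $j<k$, and
then $\|y_k-y_j\|^\alpha>\|y_k\|^\alpha+\eps$. Taking $j=1$ shows that
$(y_k)$ is bounded, because $\alpha<1$. After making $\|y_k\|$
converge, a rescaled tail of $(y_k)$ is as in the lemma.
\end{rem}

\section{Maps into $c$ and other spaces of continuous functions}

In this section, $X$ is a finite dimensional normed space and $K$ is
any compact space, metrizable or not. The space $c$ corresponds to
$K=\N\cup\{\infty\}$. We regard $C(K)$ as a closed subspace of
$\ell_\infty(K)$. In both positive results, the relevant supremum
turns out to be a uniform limit of finite maxima of continuous
functions. For compact $M$, the continuity of McShane's extension was
noted in \cite{LR}. The truncation in \eqref{E} is what allows
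unbounded sets in the next proof.

\begin{theorem}\label{holder}
One has $(0,1)\subset\A(X,C(K))$ and $\At(X,C(K))=(0,1]$.
\end{theorem}

\begin{proof}
Let $f:M\to C(K)$ be $(1,\alpha)$-H\"older. If $\alpha<1$, put
$d(x,y)=\|x-y\|^\alpha$. If $\alpha=1$, put $d(x,y)=C\|x-y\|$, where
$C>1$ is arbitrary. In both cases $f$ is a contraction for $d$, and we
must extend it as such. Subtracting a fixed element of $C(K)$, we may
assume that $f(y_0)=0$ for some $y_0\in M$.

Fix $x\in X$, and let $h_y=(f(y)-d(x,y))^+$ for $y\in M$. By the
choice of $d$,
$$\|h_y\|\le\big(\|y-y_0\|^\alpha-d(x,y)\big)^+\longrightarrow0
\qquad\text{as }\|y\|\to\infty.$$
Moreover, $y\mapsto h_y$ is uniformly continuous, and bounded subsets
of $X$ are totally bounded. Hence $\{h_y:y\in M\}$ is totally bounded
in $C(K)$. Its supremum $Pf(x)$ is within $\eps$ of the maximum of any
finite $\eps$-net, so $Pf(x)\in C(K)$. The same holds for $-f$, and
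$Ef$ is the required extension.
\end{proof}

Thus $\A(X,C(K))$ is either $(0,1)$ or $(0,1]$. To obtain the second
alternative, we use Dickson's lemma \cite{D}: \emph{every set $D$ of
$m$-tuples of nonnegative integers has a finite subset $D_0$ such that
each element of $D$ is coordinatewise greater than or equal to an
element of $D_0$.} Indeed, the minimal elements of $D$ form such a
set. They are finite in number because every sequence of $m$-tuples
has a subsequence which is nondecreasing in each coordinate.

\begin{theorem}\label{polytope}
If the unit ball of $X$ is a polytope, then $\A(X,C(K))=(0,1]$.
\end{theorem}

\begin{proof}
By Theorem \ref{holder}, only contractions $f:M\to C(K)$ remain to be
considered. We show that $\underline f(x)$ is continuous on $K$ for
every $x$. By translation, take $x=0$.

Write $\|y\|=\max_{i\le m}\varphi_i(y)$, with $\varphi_i$ linear, and
fix $\eps>0$. Apply Dickson's lemma to the tuples
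$$\Big(\Big\lfloor\frac{\|y\|-\varphi_i(y)}{\eps}\Big\rfloor
\Big)_{i\le m},\qquad y\in M.$$
We obtain a finite set $F\subset M$ such that, for every $y\in M$,
some $z\in F$ satisfies
$$\|z\|-\varphi_i(z)\le\|y\|-\varphi_i(y)+\eps\qquad(i\le m).$$
Rearranging and taking the maximum over $i$ gives
$\|y-z\|\le\|y\|-\|z\|+\eps$. Therefore
$$f(y)-\|y\|\le f(z)+\|y-z\|-\|y\|\le f(z)-\|z\|+\eps.$$
So $\underline f(0)$ is within $\eps$ of the continuous function
$\max_{z\in F}(f(z)-\|z\|)$.
\end{proof}

The same argument applies to $\overline f$, so the extension $Ef$ also
takes its values in $C(K)$.

We turn to the first alternative. Let $|\cdot|$ be the Euclidean norm
of $\R^2$. The space $\ell_2^2\oplus_1\ell_2^2$ is $\R^2\times\R^2$
with the norm $\|(u,v)\|=|u|+|v|$. As in \cite{LR}, the domain of our
map lies on two parabolas. Its coordinates, however, will be distance
functions, so that it is automatically a contraction.

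\begin{theorem}\label{example}
$\A(\ell_2^2\oplus_1\ell_2^2,c)=(0,1)$.
\end{theorem}

\begin{proof}
In view of Theorem \ref{holder}, we have to exclude $\alpha=1$. For
$n\ge1$, let $p_n=(n^2-1,2n)$, so that $|p_n|=n^2+1$. Put
$x_n=(p_n,0)$, $y_n=(0,p_n)$ and $M=\{x_n,y_n:n\ge1\}$, and define
$$a_n(z)=\|z-x_n\|-\|x_n\|,\qquad b_n(z)=\|z-y_n\|-\|y_n\|.$$
Since $|p_n|\to\infty$ and $p_n/|p_n|\to(1,0)$, we have
$|u-p_n|-|p_n|\to-u_1$ for each $u=(u_1,u_2)\in\R^2$. Thus, for
$z=(u,v)$,
$$a_n(z)\to|v|-u_1,\qquad b_n(z)\to|u|-v_1.$$
The sum of these limits is $(|u|-u_1)+(|v|-v_1)$, which equals $2$ at
every point of $M$. Consequently,
$$f(z)=\big(a_1(z),\,2-b_1(z),\,a_2(z),\,2-b_2(z),\dots\big)$$
defines a contraction from $M$ to $c$. If $w$ is the value at $0$ of a
contractive extension, then for all $n$
$$w(2n-1)\le a_n(x_n)+\|x_n\|=0,\qquad
w(2n)\ge2-b_n(y_n)-\|y_n\|=2.$$
No convergent sequence $w$ satisfies these inequalities.
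\end{proof}

\section{Maps into $C(K)$: the role of $K$}

If $K$ is finite, then $C(K)=\ell_\infty(K)$, and McShane's formulas
give $\A(X,C(K))=(0,1]$ for every metric space $X$. The following
theorem therefore completes the proof of (C).

\begin{theorem}\label{CK}
For every metric space $(X,d)$ and every infinite compact metric space
$(K,\varrho)$, the sets $\A(X,C(K))$ and $\A(X,c)$ coincide.
\end{theorem}

\begin{proof}
Replacing $d$ by $d^\alpha$, we need only consider the exponent $1$.

Suppose that $1\in\A(X,C(K))$. Choose a convergent sequence $(t_n)$ of
distinct points of $K$, all different from the limit, and disjointly
supported continuous functions $h_n:K\to[0,1]$ with $h_n(t_n)=1$. For
$a\in c$ with limit $a_\infty$, and for $g\in C(K)$, put
$$Ja=a_\infty+\sum_n(a_n-a_\infty)h_n,\qquad Rg=(g(t_n))_n.$$
The series converges uniformly, and each value of $Ja$ is a convex
combination of $a_\infty$ and one $a_n$. So $J:c\to C(K)$ and
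$R:C(K)\to c$ are linear contractions, and $RJ$ is the identity. To
extend a contraction $f:M\to c$, extend $Jf$ and compose with $R$.

Conversely, suppose that $1\in\A(X,c)$. By Zorn's lemma, it suffices
to extend a contraction $f:M\to C(K)$ to one more point $x$. Put
$l=\underline f(x)$ and $u=\overline f(x)$. By \eqref{interval}, we
need $g\in C(K)$ with $l\le g\le u$. Consider the bounded
nondecreasing function
$$\omega(r)=\sup\{(l(s)-u(t))^+:\varrho(s,t)\le r\}\qquad(r\ge0),$$
which vanishes at $0$.

We claim that $\omega(r)\to0$ as $r\to0$. Otherwise, by compactness,
there are $\eps>0$ and sequences $(s_n)$, $(t_n)$ in $K$, with a
common limit, such that $l(s_n)-u(t_n)>\eps$ for all $n$. The map
$$y\mapsto\big(f(y)(s_1),f(y)(t_1),f(y)(s_2),f(y)(t_2),\dots\big)$$
is a contraction from $M$ to $c$. Let $w\in c$ be the value at $x$ of
a contractive extension. By \eqref{interval}, $w(2n-1)\ge l(s_n)$ and
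$w(2n)\le u(t_n)$. Hence $w(2n-1)-w(2n)>\eps$ for all $n$, which is
impossible.

Now let $\psi(0)=0$ and $\psi(r)=\frac1r\int_r^{2r}\omega$ for $r>0$.
Then $\omega(r)\le\psi(r)\le\omega(2r)$, and $\psi$ is continuous on
$[0,\infty)$. Define
$$g(t)=\sup_{s\in K}\big(l(s)-\psi(\varrho(s,t))\big).$$
This function is continuous, since $\psi$ is uniformly continuous on
$[0,\operatorname{diam}K]$. The choice $s=t$ gives $g\ge l$, and the
inequality $\psi\ge\omega$ gives $g\le u$.
\end{proof}

\end{document}
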